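# The condensate in preferential attachment with choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haslegrave and Jordan showed that when each new vertex joins the $s$-th highest-degree vertex among $r$ preferential samples, a positive fraction of the edges can escape to vertices of unbounded degree. We determine where these edges go, for every rule based on degree rank and every affine weight. Almost surely they are all carried by finitely many fixed vertices, whose normalised degrees converge. The number and sizes of these hubs can be random, although the limiting degree distribution is deterministic. For the Haslegrave–Jordan rules we find exactly which numbers of hubs occur. Several hubs can stay within $O(\log n)$ of one another and exchange the lead forever. We also find the growth of the largest degrees outside the condensate. In particular, for $s\ge2$ the Krapivsky–Redner law $\log_s\log n$ for the maximum degree holds exactly when there is no condensation.

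## 1. Introduction

### The model

Fix $\lambda>-1$, an integer $r\ge1$ and a probability vector $\xi=(\xi_1,\dots,\xi_r)$, called the *rule*. The tree $T_1$ is a single edge. A vertex of degree $d$ has *weight* $d+\lambda$, so $T_n$ has total weight
$$W_n=an+\lambda,\qquad a=2+\lambda>1 .$$
To form $T_{n+1}$, sample $r$ vertices independently with probabilities proportional to weight. List them by decreasing degree, breaking ties uniformly. With probability $\xi_i$, attach a new leaf to the $i$-th. The rule $\xi_1=1$ is *greedy choice*. A rule with $\xi_s=1$ for some $s\ge2$ is *meek choice*.

Let $D_1(n)\ge D_2(n)\ge\cdots$ be the degrees of $T_n$. Put
$$g(x)=\sum_i\xi_i\,\mathbb P(\mathrm{Bin}(r,x)\ge i),\qquad h(x)=g(x)-ax .$$
Then $g(0)=0$, $g(1)=1$ and
$$g'(x)=\sum_i\xi_i\,r\binom{r-1}{i-1}x^{i-1}(1-x)^{r-i}>0\quad\text{on }(0,1).\tag{1}$$
The polynomial $h$ has $h(0)=0>h(1)$. Define
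$$q=\max\{x\in[0,1]:h(x)=0\},\qquad \gamma=g'(q)/a .$$
Since $h<0$ on $(q,1]$, we have $0\le\gamma\le1$. Also $aq=g(q)<1$.

The proportion of vertices of degree $k$ converges to a constant $\nu_k$, with $\sum\nu_k=1$ but $\sum k\nu_k=2-aq$. This is due to Haslegrave and Jordan [HJ] for $\xi_s=1$ and $\lambda=0$; Lemma 7 gives the general case. So if $q>0$, a total degree of about $aqn$ is missing from the limiting distribution. This is the *condensate*.

### Previous results

- **Greedy choice.** For $\lambda=0$, Malyshkin and Paquette [MP1] showed that one vertex eventually leads forever. Its degree is linear if $r\ge3$ and of order $n/\log n$ if $r=2$. Malyshkin extended this to affine weights and random $r$ [M2]. For $\lambda=0$ and $r\ge3$ he showed that the next degrees are $n^{\gamma+o(1)}$ [M1]. These proofs use a comparison with Pólya urns that relies on concavity of $g$.
- **Minimum choice** ($s=r$, $\lambda=0$). The maximum degree is $\log_r\log n+O(1)$ with high probability [MP2].
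- **Other meek rules.** Krapivsky and Redner [KR] predicted doubly exponential tails and maximum degree about $\log_s\log n$. Haslegrave and Jordan [HJ] proved the tail prediction when $q=0$, and discovered that $q>0$ for large $r$. To my knowledge, the order of the maximum degree for $1<s<r$ was not known in either phase.

Condensation need not produce a fixed vertex of linear degree. In the Bianconi–Barabási model the maximum degree can be $o(n)$ [DMM]. With choice by fitness, a succession of vertices is linear, each for a limited time [FJ]. With choice by location, there are parameters for which a persistent hub has probability strictly between 0 and 1 [HJY]. The use of a general vector $\xi$ is borrowed from [HJY].

### New results

Write $w_j=D_j+\lambda$ and $S_j=w_1+\dots+w_j$, and put
$$X_j(n)=S_j(n)/W_n,$$
with $X_0=0$ and $X_j(n)=1$ for $j>n+1$. The sequence $X(n)=(X_j(n))_{j\ge0}$ is nondecreasing and concave. An index $j\ge1$ is a *corner* of a concave sequence $x$ if $2x_j>x_{j-1}+x_{j+1}$.

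An *equilibrium* is a nondecreasing concave sequence $x$ with $x_0=0$ such that

- $x_j=q$ for all large $j$;
- $h(x_j)\le0$ for all $j$, with equality at every corner.

Put $K(x)=\min\{j:x_j=q\}$. Call $x$ *stable* if, for each $j\ge1$, $h$ is negative on some interval $(x_j,x_j+\varepsilon)$.

**Theorem 1 (the condensate).** Let $\xi$ and $\lambda$ be arbitrary.

(a) Almost surely $X(n)$ converges coordinatewise to an equilibrium $X^\infty$. With $K=K(X^\infty)<\infty$, there are distinct vertices $v_1,\dots,v_K$, the *hubs*, such that
$$\deg_n(v_j)/n\to a(X^\infty_j-X^\infty_{j-1})>0 .$$
These limits sum to $aq$, and $D_{K+1}(n)=o(n)$.

(b) Every stable equilibrium is the limit with positive probability.

(c) For each $\xi$ and all but countably many $\lambda$, there are finitely many stable equilibria, and $X^\infty$ is almost surely one of them.

(d) Almost surely the following holds. Suppose $i<k$ are consecutive elements of $\{0\}\cup\{\text{corners of }X^\infty\}$, and $h(X_j^\infty)<0$ for $i<j<k$. Then the degrees of $v_{i+1},\dots,v_k$ differ by $O(\log n)$, and each strict ordering of these degrees occurs infinitely often.

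**Theorem 2 (the remaining degrees).** Almost surely:

(a) If $\gamma=0$, then $q=0$ and $s:=\min\{i:\xi_i>0\}\ge2$. There is a deterministic $C$ with $|D_1(n)-\log_s\log n|\le C$ for all large $n$.

(b) If $0<\gamma<1$, then for every $i\ge1$, $D_{K+i}(n)/n^\gamma$ converges to a limit in $(0,\infty)$.

(c) If $\gamma=1$, then $D_{K+1}(n)=n^{1-o(1)}$.

For meek choice the classification has no exceptional parameters.

**Theorem 3 (meek choice).** Let $\xi_s=1$ with $2\le s\le r$, and put $a_c=\max_{0<x\le1}g(x)/x$.

(a) If $a>a_c$, then $K=0$ and $D_1(n)=\log_s\log n+O(1)$ almost surely.

(b) If $a=a_c$, then $1\le K<\infty$ almost surely, and every positive integer value has positive probability.

(c) If $a<a_c$, then $h$ has exactly two zeros $q^-<q$ in $(0,1)$. Put $K^*=q/(q-q^-)$. Then $\mathbb P(K=k)>0$ if and only if
$$1\le k<K^*,\qquad\text{or}\qquad k=K^*\ \text{ and }\ \gamma>\tfrac12 .$$

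In (b) and (c), every hub has degree $(aq/K+o(1))n$. In (b), and in (c) on $\{K<K^*\}$, the hub degrees differ by $O(\log n)$ and each hub is the unique vertex of maximum degree infinitely often.

**Corollary 4.** In the model of [HJ], where $\lambda=0$:

(i) For $s=2$ and $r\ge7$ there is almost surely exactly one hub.

(ii) For $(r,s)=(10,3)$ there is either one hub, of degree about $0.90n$, or two hubs, each of degree about $0.45n$. Both cases have positive probability.

(iii) For every $k$ there are $r,s$ such that each of $K=1,\dots,k$ has positive probability.

Moreover, for any $\lambda$ and any $y_1\ge\dots\ge y_k>0$ with $\sum y_j<1$, some rule $\xi$ gives, with positive probability, exactly $k$ hubs, of degrees $(y_j+o(1))n$.

Haslegrave and Jordan ask whether the degree distribution converges under sampling without replacement, and whether the limit can differ. We answer this for large $r$.

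**Theorem 5 (without replacement).** Fix $s\ge2$ and $\lambda$, and let $r$ be sufficiently large. Start from any tree with at least $r$ vertices. At each step, sample by weight until $r$ distinct vertices have appeared, and attach to the $s$-th highest of them. Almost surely $s$ fixed vertices have degree $(a\tilde q/s+o(1))n$, for a constant $0<\tilde q<q$, and $D_{s+1}(n)=o(n)$. The degree distribution converges almost surely to a deterministic limit different from $(\nu_k)$.

We do not treat sampling without replacement for small $r$. For general $\xi$ and the exceptional $\lambda$ in Theorem 1(c), we do not decide which unstable equilibria occur.

**Method.** Every $X_j$ follows the same one-dimensional stochastic approximation, apart from an upward push when $D_j=D_{j+1}$. The push cannot be ignored, since it is what holds several hubs together. However, it vanishes at corners, and concavity lets the corners control all other coordinates. The one-dimensional arguments adapt classical ideas from urn theory [HLS, P1, P2]. Theorem 2(a) uses layered induction, as in [ABKU, MP2].

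## 2. Preliminaries

Let $\mathcal F_n$ be the history up to time $n$, and write $\Delta Y_n=Y_{n+1}-Y_n$. The *drift* of $Y$ is $\mathbb E[\Delta Y_n\mid\mathcal F_n]$.

**Lemma 6.** Let $Y$ be adapted with $|\Delta Y_n|\le\delta_n$, where $\delta_n$ is deterministic and $\sum\delta_n^2<\infty$. Let $M$ be the martingale part of $Y$, and put
$$R_N=\sup_{n\ge N}\delta_n+\sup_{n\ge m\ge N}|M_n-M_m| .$$
Then $R_N\to0$ almost surely. Also $\mathbb P(R_N\ge\varepsilon\mid\mathcal F_N)$ is bounded by a null sequence depending only on $\varepsilon$ and $(\delta_n)$. Almost surely, for all $\alpha<\beta$:

(i) If $R_N<\beta-\alpha$, every passage of $Y$ from $(-\infty,\alpha]$ to $[\beta,\infty)$ starting at or after time $N$ includes a time when $Y\in(\alpha,\beta)$ and the drift is positive. Likewise, downward passages require negative drift.

(ii) If $\liminf Y<\alpha<\beta<\limsup Y$, then $Y$ visits $(\alpha,\beta)$ infinitely often with positive drift and infinitely often with negative drift.

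(iii) If $Y$ converges, so does the sum of its drifts.

*Proof.* The claims about $R_N$ follow from $L^2$ martingale convergence and Doob's inequality. For (i), consider the last time $Y\le\alpha$ before it reaches $[\beta,\infty)$. If all later drifts in the passage were nonpositive, the total increase would be at most $R_N$. Part (ii) follows from (i), and (iii) from the convergence of $M$. ∎

In particular, suppose such a $Y$ is bounded and has drift $(F(Y_n)+o(1))/W_{n+1}$, with $F$ continuous and strictly decreasing. Then $Y$ converges to the zero of $F$.

### The ranked degrees

If the vertices of degree at least $d$ carry a proportion $x$ of the weight, the new leaf joins one of them with probability $g(x)$. Vertices of equal degree are equally likely to be chosen. In the ranked list, the entry that increases is the first one equal to the chosen degree.

So for $1\le j\le n+1$, $\Delta S_j$ is the indicator that the chosen degree is at least $D_j$. Its conditional mean $\pi_j$ satisfies
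$$\pi_j\ge g(X_j),\quad\text{with equality if $j$ is a corner of }X(n).\tag{2}$$
Also $\Delta X_j=(\Delta S_j-aX_j)/W_{n+1}$. Hence
$$\text{the drift of $X_j$ is at least } h(X_j)/W_{n+1},\text{ with equality at corners.}\tag{3}$$

We also use the magnified processes $Y_n=W_n^\eta(X_j(n)-z)$, where $0<\eta<1/2$ and $z\in[0,1]$. Their increments are $O(n^{\eta-1})$ uniformly in $j$, so Lemma 6 applies. By (3), the drift of $Y$ is at least
$$W_{n+1}^{\eta-1}\big[h(X_j)+a\eta_n(X_j-z)\big],\text{ with equality at corners.}\tag{4}$$
Here $\eta_n=a^{-1}W_{n+1}^{1-\eta}(W_{n+1}^\eta-W_n^\eta)\to\eta$.

Put $\rho_j=g(X_j)-g(X_{j-1})$. The chosen degree is $d$ with probability $\sum_{j:D_j=d}\rho_j$. Consider a block of consecutive ranks with no tie across its ends. The drift of a symmetric function of its degrees can then be computed as if $D_j$ increased with probability $\rho_j$.

Finally, any vertex may be sampled $r$ times. So every finite sequence of attachments has positive probability.

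### The degree distribution

Let $Q_k(n)$ be the proportion of weight on vertices of degree greater than $k$.

**Lemma 7.** Almost surely $Q_k(n)\to q_k$, where $q_0=1$ and
$$aq_k+(k+\lambda)g(q_k)=(k+1+\lambda)g(q_{k-1}).\tag{5}$$
The $q_k$ decrease strictly to $q$. If $\gamma=0$, then $kq_k\to0$.

*Proof.* The left side of (5) is strictly increasing in $q_k$. If $q_{k-1}>q$, it is smaller than the right side at $q$ and larger at $q_{k-1}$. So $q<q_k<q_{k-1}$. The drift of $Q_k$ is
$$\big[(k+1+\lambda)g(Q_{k-1})-(k+\lambda)g(Q_k)-aQ_k\big]/W_{n+1},$$
and convergence follows from Lemma 6 by induction on $k$.

Rewrite (5) as
$$g(q_{k-1})-g(q_k)=\frac{-h(q_k)}{k+1+\lambda}.$$
The left side is summable, so $h(\lim q_k)=0$. Hence $\lim q_k=q$.

If $\gamma=0$, then $q=0$ and $\xi_1=0$ by (1), so $-h(q_k)/g(q_k)\to\infty$. Thus for every $A$, eventually $g(q_{k-1})/g(q_k)\ge1+A/k$. So $g(q_k)$, and hence $q_k$, decays faster than every power of $k$. ∎

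It follows that $\nu_k=a(q_{k-1}-q_k)/(k+\lambda)$. At most $2n/k$ vertices have degree at least $k$, so $\sum\nu_k=1$. Therefore $\sum k\nu_k=a(1-q)-\lambda=2-aq$.

## 3. Convergence: proof of Theorem 1(a)

Fix an outcome for which the conclusions of Lemma 6 hold for every $X_j$. Put
$$\underline x_j=\liminf_n X_j(n),\qquad \overline x_j=\limsup_n X_j(n).$$
The sequence $\underline x$ is concave and nondecreasing. Let $u$ be the least concave majorant of $\overline x$ on $\{0,1,2,\dots\}$. Then $0\le u_j\le\min(j,1)$, so $u_0=0$ and $u$ is nondecreasing.

Let $j$ be a corner of $u$. Then $u_j=\overline x_j$, since otherwise $u_j$ could be lowered slightly. Choose $\varepsilon>0$ with
$$2(u_j-\varepsilon)>u_{j-1}+u_{j+1}+2\varepsilon .$$
For large $n$ we have $X_{j\pm1}(n)\le u_{j\pm1}+\varepsilon$. So whenever $X_j(n)>u_j-\varepsilon$, the index $j$ is a corner of $X(n)$, and the drift of $X_j$ is exactly $h(X_j)/W_{n+1}$.

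If $\underline x_j<u_j$, choose a closed interval inside $(\max(\underline x_j,u_j-\varepsilon),u_j)$ on which $h$ has no zero. The drift has a fixed sign there, contradicting Lemma 6(ii). Hence $X_j(n)\to u_j$, and Lemma 6(iii) gives $h(u_j)=0$.

Distinct corners of $u$ have distinct heights, and $h$ has finitely many zeros. So $u$ has finitely many corners. Being bounded, it is constant after the last one, and identically zero if there is none.

The concave nondecreasing sequence $\underline x$ agrees with $u$ at $0$ and at all corners of $u$. Hence $\underline x\ge u\ge\overline x$. Thus $X(n)\to X^\infty:=u$. By (3) and Lemma 6(iii), $h(X_j^\infty)\le0$ for all $j$.

The final value of $X^\infty$ is a zero of $h$, so it is at most $q$. To prove equality we use the following lemma.

**Lemma 8.** Let $z\in(0,1)$ satisfy $h(z)=0$ and $h'(z)\le0$, and let $\varepsilon>0$. There is a deterministic sequence $\theta_N\to0$ such that, for all $j\le N+1$,
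$$\mathbb P(X_j^\infty<z\mid\mathcal F_N)\le\theta_N\quad\text{on }\{X_j(N)\ge z+\varepsilon\}.$$

*Proof.* If $h'(z)<0$, then $h>0$ on some interval $[z-\delta,z)$. By (3) and Lemma 6(i), $X_j$ stays above $z-\delta$ on $\{R_N<\delta\}$. Since $h(X_j^\infty)\le0$, this gives $X_j^\infty\ge z$.

If $h'(z)=0$, let $Y_n=W_n^{1/4}(X_j(n)-z)$. When $Y_n\in(1,2)$ and $n$ is large, the bracket in (4) equals $(a/4+o(1))(X_j-z)>0$. For large $N$ we have $Y_N\ge2$. So $Y$ stays above $1$ on the event $\{R_N<1\}$ for $Y$. All bounds are uniform in $j$. ∎

If $q>0$, apply the lemma with $z=q$ and $j=N+1$, noting that $X_{N+1}(N)=1$. It gives $\mathbb P(\sup_jX_j^\infty<q)\le\theta_N$ for every $N$. So $X^\infty$ is almost surely an equilibrium.

At each corner $j$ of $X^\infty$, the gap $D_j-D_{j+1}$ tends to infinity. Degrees change by at most one per step, so the set of the top $j$ vertices is eventually constant. All ranks between two consecutive corners have the same limit of $D_j/n$. This gives the fixed vertices $v_1,\dots,v_K$ and completes the proof. ∎

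## 4. Which limits occur

### Proof of Theorem 1(b)

Let $x$ be stable and put $k=K(x)$. If $k=0$, then $x$ is the only equilibrium. So assume $k\ge1$, and put $u_j=x_j+\delta\sqrt j$. Choose $\delta>0$ so small that $au_k<1$ and $h<0$ on $(x_j,u_j]$ for $1\le j\le k$.

Let $L$ be the first index with $u_L\ge1$. The sequence $u$ is strictly concave, and $u_j>q$ for $j\ge k$. So there is $\varepsilon\in(0,\delta/4)$ such that, for $1\le j<L$,
$$h<0\text{ on }[u_j-\varepsilon,u_j],\qquad 2(u_j-\varepsilon)>u_{j-1}+u_{j+1}.\tag{6}$$

For large $N$, with positive probability,
$$X_j(N)=x_j+\tfrac\delta2\sqrt{\min(j,k)}+O(1/N)\qquad(j\le L).$$
Indeed, take a path and add suitable numbers of leaves to its first $k$ vertices. There are enough edges because $au_k<1$. Condition on such a tree.

With probability tending to one, $R_N<\varepsilon$ for each of $X_1,\dots,X_{L-1}$. On this event none of these processes ever reaches its barrier $u_j$. To see this, note that before the first such time, (6) shows that $j$ is a corner whenever $X_j\in(u_j-\varepsilon,u_j)$. The drift is then negative, so Lemma 6(i) forbids the crossing. Hence $X^\infty\le u$.

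Stability gives $h'(x_j)\le0$ at each corner $j$ of $x$. By Lemma 8, with probability tending to one, $X_j^\infty\ge x_j$ at all these corners. Concavity and monotonicity then give $X^\infty\ge x$.

When both bounds hold, $X_k^\infty=q$, so every corner $j$ of $X^\infty$ satisfies $j\le k$. Its height is a zero of $h$ in $[x_j,u_j]$, and therefore equals $x_j$. Concavity of $x$ now gives $x\ge X^\infty$. So $X^\infty=x$. ∎

### Repelling zeros

**Lemma 9.** Let $z\in(0,1)$ satisfy $h(z)=0$ and $h'(z)>0$. Almost surely:

(i) if $X_j(n)\to z$, then $X_j(n)<z$ for all large $n$;

(ii) $X^\infty$ has no corner of height $z$.

*Proof.* Choose $\delta$ so that $h(x)$ has the sign of $x-z$ when $|x-z|<\delta$. Let $B_N$ be the event that $X_j\to z$ and $|X_j(m)-z|<\delta$ for all $m\ge N$. Suppose $n\ge N$ is large and $X_j(n)\ge z$.

By (2), as long as $X_j\ge z-n^{-1/2}$, the increments of $S_j$ dominate independent Bernoulli variables $I_m$ of mean
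$$g(z-n^{-1/2})=az-O(n^{-1/2}).$$
Here $0<az<1$. Fix $A>0$. By Donsker's theorem, with probability at least some $c(A)>0$, the walk $\sum_{i=n}^{m-1}(I_i-az)$ stays above $-\sqrt n$ for $n\le m\le2n$ and ends above $3aA\sqrt n$. In that case the domination persists up to time $2n$, and $X_j(2n)\ge z+An^{-1/2}$.

After time $2n$, the martingale part of $X_j$ has total variance $O(1/n)$. For large fixed $A$, with conditional probability at least $1/2$, it stays within $An^{-1/2}/2$ of its value at time $2n$. The drift is nonnegative on $(z,z+\delta)$. So $X_j$ then either reaches $z+\delta$ or stays at least $z+An^{-1/2}/2$ forever. In both cases $B_N$ fails.

Thus $\mathbb P(B_N\mid\mathcal F_n)\le1-c(A)/2$ whenever $n$ is large and $X_j(n)\ge z$. By Lévy's zero–one law, this conditional probability tends to $1$ on $B_N$. Taking the union over $N$ proves (i).

Let $B_N'\subset B_N$ be the event that, in addition, $j$ is a corner of $X(m)$ for all $m\ge N$. Equality holds in (2) while $j$ is a corner. So the same argument applies with the inequalities reversed, stopped when $j$ ceases to be a corner. It shows that $X_j(n)>z$ eventually on $B_N'$. With (i), this gives $\mathbb P(B_N')=0$, proving (ii). ∎

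### Proof of Theorem 1(c)

If the polynomial $P(x)=g(x)/x$ is constant, then $q=0$ and there is nothing to prove. Otherwise let $z_1,\dots,z_m$ be the complex roots of $P(z)=a$. Call $a$ *generic* if these roots are distinct and there is no relation
$$z_j=\theta z_k\qquad\text{or}\qquad z_j=\theta z_k+(1-\theta)z_i\tag{7}$$
with distinct indices and rational $\theta\in(0,1)$.

Fix $\theta$ and multiply the differences of the two sides of (7) over all choices of indices. The product is symmetric in the roots, so it is a polynomial in $a$. As $a\to\infty$, the numbers $z_ia^{-1/m}$ approach $m$ distinct points on a circle centred at $0$. Such points satisfy neither relation. So this polynomial is not identically zero, and neither is the discriminant of $P-a$. Hence all but countably many $a$ are generic.

Let $a$ be generic. We may assume $q>0$. All positive zeros of $h$ are simple, so Lemma 9 gives $h'(X_j^\infty)<0$ at every corner $j$. If $1\le j<K$ is not a corner, then $X_j^\infty$ is a proper rational convex combination of two distinct zeros of $h$, one of which may be $0$. By genericity it is not a zero, so $h(X_j^\infty)<0$. Thus $X^\infty$ is stable.

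Finally, $h>0$ on some interval $(q-\delta,q)$. So the last positive increment of any equilibrium $x$ is at least $\delta$, and concavity gives $K(x)\le q/\delta$. An equilibrium is determined by its corners and their heights, so there are finitely many. ∎

## 5. Hubs that stay together: proof of Theorem 1(d)

There are countably many equilibria. Fix one, $x$, and indices $i<k$ as in the statement, with $m=k-i\ge2$. Let $\bar D$ be the mean of $D_{i+1},\dots,D_k$, and put
$$V=\sum_{j=i+1}^k(D_j-\bar D)^2,\qquad U=\sqrt V .$$
Then $|\Delta U|\le1$.

On $\{X^\infty=x\}$, eventually no tie crosses the ends of this block. By summation by parts, the drift of $V$ is then at most
$$1+2\sum_{j=i+1}^k\rho_j(D_j-\bar D)=1+2\sum_{j=i+1}^{k-1}c_j\,(D_j-D_{j+1}),$$
where
$$c_j=g(X_j)-g(X_i)-\frac{j-i}m\big(g(X_k)-g(X_i)\big).$$
We have $g(x_i)=ax_i$ and $g(x_k)=ax_k$, and $x$ is affine on $[i,k]$. So $c_j\to h(x_j)<0$. Therefore, for a constant $c>0$, eventually
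$$\mathbb E[\Delta V_n\mid\mathcal F_n]\le1-cU_n .\tag{8}$$

Since $\Delta U\le\Delta V/(2U)$, (8) implies that $U$ has drift at most $-c/4$ when $U\ge2/c$. Let $\tau_N$ be the first $n\ge N$ at which (8) fails. As $|\Delta U|\le1$, there are constants $\theta>0$, $b<1$ and $C$ such that
$$\mathbb E[e^{\theta U_{n+1}}\mid\mathcal F_n]\le b\,e^{\theta U_n}+C\qquad(N\le n<\tau_N).$$
Hence $\sup_{n\ge N}\mathbb E[e^{\theta U_n};\tau_N>n]<\infty$. On $\{\tau_N=\infty\}$, the Borel–Cantelli lemma gives $U_n=O(\log n)$, and Fatou's lemma gives $\liminf U_n<\infty$. These events cover $\{X^\infty=x\}$.

Fix $B$. At any late time with $U_n\le B$, any prescribed strict ordering of the $m$ hubs can be produced by a bounded number of attachments. Each attachment has probability bounded below, because each hub has a proportion of the weight bounded below. By the conditional Borel–Cantelli lemma, every ordering occurs infinitely often. ∎

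## 6. The remaining degrees

**Lemma 10.** Let $Y$ be adapted and nondecreasing. Suppose $Y_n\ge c$ and $\Delta Y_n\le CY_n^{1-\kappa}$ for positive constants $c,C,\kappa$. Then
$$\log Y_n-\sum_{m<n}\frac{\mathbb E[\Delta Y_m\mid\mathcal F_m]}{Y_m}$$
converges almost surely to a finite limit.

*Proof.* The ratios $Y_{n+1}/Y_n$ are bounded, so
$$\sum_n(\Delta Y_n/Y_n)^2\le C\sum_nY_n^{-1-\kappa}\Delta Y_n\le C'\int_c^\infty y^{-1-\kappa}\,dy .$$
This bound is deterministic. It shows that $\log Y_n-\sum_{m<n}\Delta Y_m/Y_m$ converges, and that the martingale part of $\sum\Delta Y_m/Y_m$ is bounded in $L^2$. ∎

### Proof of Theorem 2(b) and (c)

Fix $k$ and work on $\{K=k\}$. Implied constants may be random. Either $k=0$, or $k$ is eventually a corner of $X(n)$. So the drift of $w_{k+1}$ is eventually at least
$$g(X_{k+1})-g(X_k)=(\gamma+o(1))\,w_{k+1}/n .$$
Lemma 10 gives $w_{k+1}\ge n^{\gamma-o(1)}$, which proves (c). From now on assume $0<\gamma<1$.

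**Step 1: the hubs converge at a polynomial rate.** For $0<\eta<\min(1/2,1-\gamma)$,
$$X_k(n)-q=O(n^{-\eta}).\tag{9}$$
This is trivial if $k=0$. Otherwise let $Y_n=W_n^\eta(X_k-q)$. Equality eventually holds in (4), and the bracket is $a(\gamma-1+\eta+o(1))(X_k-q)$. So the drift of $Y$ eventually points towards $0$, and $Y$ is bounded by Lemma 6(i).

**Step 2: the exponent of the power sums.** For rational $p>1/\gamma$, put
$$\Phi_p=\sum_{j=k+1}^{n+1}w_j^p .$$
Lemma 10 applies to $\Phi_p$ with $\kappa=1/p$. Its drift is eventually
$$(1+\lambda)^p+\sum_{j>k}\rho_j\big((w_j+1)^p-w_j^p\big).$$
Here $\rho_j=(g'(q)+O(\varepsilon_j))w_j/W_n$, where $\varepsilon_j=|X_k-q|+|X_j-q|$. Hölder's inequality gives $\sum_{j>k} w_j^{p-1}\le(n+1)^{1/p}\Phi_p^{1-1/p}$. Also $\Phi_p\ge n^{p\gamma-o(1)}$ and $p\gamma>1$. So for some $\delta>0$,
$$\frac{n\,\mathbb E[\Delta\Phi_p\mid\mathcal F_n]}{\Phi_p}=p\gamma+O(n^{-\delta})+O\Big(\frac1{\Phi_p}\sum_{j>k}\varepsilon_jw_j^p\Big).\tag{10}$$

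For fixed $M$, vertices of degree at most $M$ contribute $O(n)=o(\Phi_p)$ to the last sum. For the others, $X_k\le X_j\le Q_M$, so $\varepsilon_j\le q_M-q+o(1)$. Letting $M\to\infty$ and using Lemma 7, we see that (10) tends to $p\gamma$. Lemma 10 gives
$$\Phi_p=n^{p\gamma+o(1)},\qquad\text{and hence}\qquad w_{k+i}\le n^{\gamma+o(1)}i^{-1/p}\ \text{ uniformly in }i.\tag{11}$$

**Step 3: the normalised power sums converge.** Let $J=\lceil n^{(1-\gamma)/2}\rceil$. By (9) and (11), for some $\delta>0$,
$$\varepsilon_j\le2|X_k-q|+Jw_{k+1}/W_n=O(n^{-\delta})\qquad(k<j\le k+J).\tag{12}$$
Applying (11) with a rational $p'\in(1/\gamma,p)$ gives
$$\sum_{j>k+J}w_j^p\le n^{p\gamma+o(1)}J^{1-p/p'} .$$
So the whole error in (10) is polynomially small. By Lemma 10, $\Phi_p/n^{p\gamma}\to\phi_p\in(0,\infty)$.

**Step 4: the individual degrees converge.** Let $\ell$ and $L$ be the lower and upper limits of $w_{k+1}/n^\gamma$. For $p>p_0>1/\gamma$, we have $w_{k+1}^p\le\Phi_p\le w_{k+1}^{p-p_0}\Phi_{p_0}$. Therefore
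$$L^p\le\phi_p\le\ell^{\,p-p_0}\phi_{p_0}.$$
Taking $p$-th roots and letting $p\to\infty$ gives $L=\ell<\infty$. Subtract $w_{k+1}^p$ from $\Phi_p$ and repeat. By induction, every $w_{k+i}/n^\gamma$ has a finite limit.

**Step 5: the limits are positive.** Fix a vertex $v$ that is not a hub, and let $d$ be its current degree. It is chosen with probability $(d+\lambda)/W_n$ times the average of $g'$ over $[Q_d,Q_{d-1}]$.

If $d$ were eventually constant, this average would have a positive limit, contradicting Lemma 10. So $d\to\infty$. For each $M$, the interval then eventually lies in $[X_k,Q_M]$. Hence the average tends to $g'(q)$, and $d=n^{\gamma+o(1)}$.

By (11), only $n^{o(1)}$ vertices have degree at least $d$. So by (12), the average is $g'(q)+O(n^{-\delta})$. Lemma 10 now shows that $\deg_n(v)/n^\gamma$ has a positive limit. This holds for infinitely many $v$, so every limit in Step 4 is positive. ∎

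### Proof of Theorem 2(a)

We saw in Lemma 7 that $q=0$ and $s\ge2$. Also $g(x)/x^s$ is bounded above and below by positive constants on $(0,1]$. The constants $C_1,C_2,\dots$ below are deterministic.

For $k\ge1$, let $H_k(n)=\sum_v(\deg_n(v)-k)^+$. This process starts at $0$ and increases by one with conditional probability $g(Q_{k-1})$. Moreover,
$$H_k\le W_nQ_k\le(k+1+\lambda)H_k .$$
With $A_k(n)=\sum_{m<n}g(Q_{k-1}(m))$, both $e^{H_k-2A_k}$ and $e^{A_k/2-H_k}$ are supermartingales. By Markov's inequality and Borel–Cantelli, almost surely, for all large $n$ and all $k\le n$,
$$A_k/2-3\log n\le H_k\le2A_k+3\log n .$$
Also $Q_k(n)=0$ for $k>n$. So for some $C_1\ge1$ and all $n$ beyond a random $n_0$,
$$Q_k(n)\le\frac{C_1k}n\Big(\sum_{m<n}Q_{k-1}(m)^s+\log n\Big)\qquad(k\ge1),\tag{13}$$
$$Q_k(n)\ge\frac1{C_1n}\sum_{m<n}Q_{k-1}(m)^s-\frac{C_1\log n}n\qquad(1\le k\le n).\tag{14}$$

**Upper bound.** By Lemma 7, choose $k_0\ge1$ with $q_{k_0}<1/(12eC_1k_0)$. Put
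$$b_k=\frac{\exp(-s^{k-k_0})}{12C_1k}\qquad(k\ge k_0).$$
For $k>k_0$ we have $C_1kb_{k-1}^s\le b_k/3$ and $C_1kb_k\le1/12$.

Choose $N_{k_0}\ge n_0$ such that $Q_{k_0}(n)\le b_{k_0}$ for $n\ge N_{k_0}$, and put $N_k=N_{k-1}b_k^{-4}$. Then $Q_k(n)\le b_k$ for all $n\ge N_k$. Indeed, by induction and (13),
$$Q_k(n)\le C_1k\Big(\frac{N_{k-1}}n+b_{k-1}^s+n^{-1/2}\Big)\le C_1k\,(2b_k^2+b_{k-1}^s)\le b_k .$$

We have $\log N_k\le\log N_{k_0}+C_2s^k$. Put $\kappa(n)=\lfloor\log_s\log n\rfloor-C_3$, with the integer $C_3$ so large that $C_2s^{\kappa(n)}\le\frac12\log n$. For large $n$ we have $N_{\kappa(n)}\le n$. Hence $Q_{\kappa(n)}(n)\le n^{-\delta}$ for a deterministic $\delta>0$.

Now suppose $Q_{\kappa(n)+i}(n)=O(n^{-\delta})$ for some fixed $i$ and some $\delta\le1/2$. For large $m\le n$ we have $Q_{\kappa(n)+i}(m)\le Q_{\kappa(m)+i}(m)$. So (13) gives
$$Q_{\kappa(n)+i+1}(n)=O(n^{-2\delta}\log^2n)=O(n^{-3\delta/2}).$$
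After a deterministic number of repetitions, the exponent exceeds $1/2$. For the resulting $i$,
$$\sum_ng\big(Q_{\kappa(n)+i}(n)\big)<\infty .$$
By the conditional Borel–Cantelli lemma, a vertex of degree above $\kappa(n)+i$ is chosen at only finitely many times $n$. Hence $D_1(n)\le\kappa(n)+i+1$ for large $n$.

**Lower bound.** Put $\ell_0=1$ and $\ell_k=\ell_{k-1}^s/(8C_1)$, so that $\ell_k\ge\exp(-C_4s^k)$. Take $L=\lfloor\log_s\log n\rfloor-C_5$, with the integer $C_5\ge0$ so large that $\ell_L\ge n^{-1/2}$. Note that $2^L\le\log n$.

For large $n$, we claim that $Q_k(m)\ge\ell_k$ whenever $0\le k\le L$ and $n2^{k-L}\le m\le n$. This is clear for $k=0$. For the inductive step, apply (14) at time $m$ and keep only the times in $[m/2,m)$. This gives
$$Q_k(m)\ge\frac{\ell_{k-1}^s}{4C_1}-\frac{C_1\log^2n}n\ge\ell_k .$$
Thus $Q_L(n)>0$, so $D_1(n)>L$. ∎

## 7. Meek choice

### Proof of Theorem 3

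If $a>a_c$, then $q=\gamma=0$ and Theorem 2(a) applies. This covers $s=r$, where $a_c=1$. So let $s<r$.

By (1), $g$ is first strictly convex and then strictly concave. The function $xg'-g$ has derivative $xg''$, and equals $0$ at $0$ and $-1$ at $1$. So $g(x)/x$ rises from $0$ to $a_c$ and then falls to $1$. On $(0,1)$ its derivative vanishes only at the maximum.

If $a=a_c$, it follows that $h<0$ except at $0$ and $q$. If $a<a_c$, there are two positive zeros $q^-<q$, with $h'(q^-)>0>h'(q)$, and $h$ is positive exactly between them. Lemma 9 excludes a corner at height $q^-$. So in both cases
$$X_j^\infty=q\min(j,K)/K .$$

If $a=a_c$, every such sequence is a stable equilibrium. If $a<a_c$, the condition $h(X^\infty_{K-1})\le0$ gives $(K-1)q/K\le q^-$, which is equivalent to $K\le K^*$. For $K<K^*$ the sequence is stable, with $h(X_j^\infty)<0$ for $0<j<K$. Theorem 1 now gives every assertion except the case where $k=K^*$ is an integer. In that case $k\ge2$ and $(k-1)q/k=q^-$.

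**The case $k=K^*$ with $\gamma\le1/2$.** Put $E_n=S_k(n)-qW_n$ and $\zeta_n=\Delta S_k-\pi_k$. Let $\beta_n\ge0$ be the divided difference of $g$ between $X_k(n)$ and $q$, and put $\Pi_n=\prod_{k\le m<n}(1+\beta_m/W_m)$. Then
$$\frac{E_{n+1}}{\Pi_{n+1}}-\frac{E_n}{\Pi_n}=\frac{\pi_k-g(X_k)+\zeta_n}{\Pi_{n+1}}\ge\frac{\zeta_n}{\Pi_{n+1}} .$$

On $\{K=k\}$, (9) gives $\Pi_n\asymp n^\gamma$, and the conditional variance of $\zeta_n$ tends to $aq(1-aq)>0$. The martingale $\sum\zeta_n/\Pi_{n+1}$ has bounded increments, and on this event its predictable quadratic variation is infinite. So its upper limit there is $+\infty$.

Thus $X_k(n)>q$ infinitely often on $\{K=k\}$. At those times, concavity gives $X_{k-1}(n)>q^-$. But $X_{k-1}(n)\to q^-$, so Lemma 9(i) shows that $\mathbb P(K=k)=0$.

**The case $k=K^*$ with $\gamma>1/2$.** We repeat the barrier argument of Section 4 with moving barriers. Choose $\eta\in(1-\gamma,1/2)$ and $0<\delta<\min(q/k,1-q)$. Put
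$$Y_j=W_n^\eta(X_j-jq/k)\quad(0\le j\le k),\qquad u_j=q+\delta\sqrt{j-k}\quad(j\ge k).$$
Let $L$ be the first index with $u_L\ge1$. The barriers are
$$Y_j<-j^2\quad(1\le j\le k),\qquad X_j<u_j\quad(k<j<L).$$
As before, condition on a path with extra leaves, now chosen so that $Y_j(N)=-2j^2+o(1)$ for $j\le k$ and $X_j(N)=q+o(1)$ for $k<j\le L$.

Suppose $n$ is large and all barriers hold. Then $X_k<u_k$, so for $k<j<L$ the drift of $X_j$ is negative in a fixed strip below $u_j$, as in (6). Now suppose $Y_j\in(-j^2-\frac12,-j^2)$.

- If $j<k$, then $2Y_j-Y_{j-1}-Y_{j+1}>1$, so $j$ is a corner. Also $0<X_j<jq/k\le q^-$, so both terms in the bracket of (4) are negative.
- If $j=k$, then $2X_k-X_{k-1}-X_{k+1}\ge q/k-\delta-o(1)>0$, so $k$ is a corner. The bracket is $a(\gamma-1+\eta+o(1))(X_k-q)<0$.

By Lemma 6(i), with conditional probability tending to one as $N\to\infty$, no barrier is ever reached. Then $q/K=X_1^\infty\le q/k$. Since $K\le K^*=k$, this forces $K=k$. ∎

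### Proof of Corollary 4

When $\lambda=0$ we have $a=2$ and $q<1/2$.

(i) For $(r,s)=(7,2)$, $g(0.2)>0.42$ and $g(0.4)>0.84$. Also $g$ increases with $r$. So $q^-<0.2$ and $q>0.4$, which gives $K^*<2$.

(ii) For $(r,s)=(10,3)$,
$$g(0.25)=0.4744\ldots,\qquad g(0.3)=0.6172\ldots,\qquad g(0.45)=0.9004\ldots$$
So $0.25<q^-<0.3$ and $0.45<q<0.5$, which gives $2<K^*<3$. Numerically $q\approx0.4505$.

(iii) Fix $\beta>2$ and let $r=\lceil\beta s\rceil$ with $s\to\infty$. By the law of large numbers, $g(x)\to0$ for $x<1/\beta$ and $g(x)\to1$ for $x>1/\beta$. Hence $q^-\to1/\beta$, $q\to1/2$ and $K^*\to\beta/(\beta-2)$. This exceeds $k$ when $\beta$ is close to $2$.

For the last assertion, put $x_j=(y_1+\dots+y_{\min(j,k)})/a$. There is a $C^1$ function $g$ with
$$g(0)=0,\qquad g(1)=1,\qquad g(x_j)=ax_j,\qquad g'>0\text{ on }[0,1],$$
and with $g'<a$ at $x_1,\dots,x_k$ and throughout $[x_k,1]$. Approximating in $C^1$ and correcting by interpolation, we may take $g$ to be a polynomial.

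By a classical theorem of Bernstein, a polynomial positive on $[0,1]$ has positive coefficients in the Bernstein basis of some degree. So $g'$ has the form (1), with $\sum\xi_i=\int_0^1g'=1$. For this rule $x$ is a stable equilibrium, and Theorem 1(b) applies. ∎

## 8. Sampling without replacement: proof of Theorem 5

Index the trees by their number of edges and keep the earlier notation. The drift of $X_j$ is still $(\pi_j-aX_j)/W_{n+1}$.

**There are $s$ hubs.** The chosen degree is at most $D_s$, so $D_1-D_s=O(1)$. Let $j\ge s$. After any $s-1$ of the top $j$ vertices are removed, the rest of them carry a proportion at least $X_j/s-O(1/n)$ of the total weight.

Put $\varepsilon=1/(10s)$. For large $r$, and then for large $n$, it follows that
$$\pi_j\ge\mathbb P\big(\mathrm{Bin}(r,1/(5as))\ge s\big)\ge1-\varepsilon/2\qquad\text{whenever }X_j\ge1/(4a).$$
So the drift of $X_j$ is at least $\varepsilon/(2W_{n+1})$ on $[1/(4a),(1-\varepsilon)/a]$. By Lemma 6,
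$$\liminf X_j>1/(4a)\quad\Longrightarrow\quad\liminf X_j\ge(1-\varepsilon)/a .$$
Since $X_{N+1}(N)=1$, Lemma 6(i) shows that almost surely the hypothesis holds for some $j\ge s$. As $X_{j-1}\ge X_j/2$, the conclusion passes down to $j=s$.

Also $X_{s+1}\le1/a+o(1)$, since $S_{s+1}$ gains at most one per step. So eventually each of the top $s$ vertices carries a proportion at least $c=1/(2as)$ of the weight, and every other vertex carries less than $c/2$. These $s$ hubs therefore form an eventually fixed set.

**All other degrees are $o(n)$.** Another vertex, of weight $w$, can be chosen only if it is sampled and some hub is not. Sum over the missing hub and the position of the vertex in the sample. For large $r$, the probability is at most
$$sr(1-c)^{r-1}\frac{w}{cW_n}\le\frac w{2n}.$$
So $\Phi=\sum_{j>s}w_j^2$ eventually has drift at most $\Phi/n+O(1)$. Lemma 10, applied to $\Phi+n^{3/2}$, gives $\Phi\le n^{3/2+o(1)}$. Hence $D_{s+1}=o(n)$, and the probability that a sample repeats a non-hub tends to zero.

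**The limit.** Consider independent draws from a space with three parts: $s$ atoms of mass $y/s$ each, a nonatomic *high* part of mass $x-y$, and a nonatomic *low* part of mass $1-x$. Count the atoms as high. Let $\tilde g(x,y)$ be the probability that $s$ distinct high points appear before $r-s+1$ low points. For $x<y$, set $\tilde g(x,y)=\tilde g(y,y)$.

For $0<y<1$, this function is continuous and nondecreasing in $x$, and $\tilde g(1,y)=1$. Counting repeated atoms too would give $g(x)$, so
$$\tilde g(x,y)<g(x)\qquad(y\le x<1).\tag{15}$$
By the previous step, $\pi_s=\tilde g(X_s,X_s)+o(1)$. Inclusion–exclusion gives
$$\tilde g(y,y)=\sum_{i=0}^s(-1)^i\binom si\Big(\frac{1-y}{1-y+iy/s}\Big)^{r-s+1}.$$
As $r\to\infty$, this tends to $1$ in $C^1$ on compact subsets of $(0,1)$. So for large $r$, the function $\tilde g(y,y)-ay$ is strictly decreasing on a neighbourhood of $[1/(2a),1/a]$. By Lemma 6, $X_s$ converges to its unique zero $\tilde q$ there. By (15), $h(\tilde q)>0$, so $\tilde q<q$.

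Finally, a vertex of degree greater than $k$ is chosen with probability $\tilde g(Q_k,\tilde q)+o(1)$. The induction in Lemma 7 shows that $Q_k\to\tilde q_k$, where the $\tilde q_k$ solve (5) with $\tilde g(\cdot,\tilde q)$ in place of $g$. For $k=1$ the two equations read
$$a\tilde q_1+(1+\lambda)\tilde g(\tilde q_1,\tilde q)=a=aq_1+(1+\lambda)g(q_1).$$
Here $\tilde q\le\tilde q_1<1$, so (15) gives $\tilde q_1>q_1$. The limiting proportions of leaves therefore differ. ∎
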